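\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tabs}{T_{\rm abs}}

\title{The Minimum Degree Threshold of a Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a tree $T$ on $n$ vertices, let $\tau(T)$ be the least minimum degree which forces a copy of $T$ in a graph on $n$ vertices. We determine $\tau(T)$ exactly for every large tree of maximum degree at most $c\log n/\log\log n$. The formula fails if the constant $c$ is large. It follows that, for every fixed $\Delta\geq 4$, the largest threshold of a tree of maximum degree at most $\Delta$ is $\frac n2+\frac12\log_3 n+O(\log\log n)$.
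\end{abstract}

\section{Introduction}
A graph of large minimum degree has many spanning trees, and it is natural to ask how large the degree must be before one prescribed tree is among them. For a tree $T$ on $n$ vertices, let $\tau(T)$ be the least $d$ such that every graph $G$ on $n$ vertices with $\delta(G)\geq d$ contains $T$. Dirac's theorem \cite{dirac} gives $\tau(T)=\lfloor n/2\rfloor$ when $T$ is a path. Koml\'os, S\'ark\"ozy and Szemer\'edi proved Bollob\'as's conjecture that $\tau(T)\leq(1/2+o(1))n$ for trees of bounded degree \cite{KSS1}, and later extended this to maximum degree $o(n/\log n)$ \cite{KSS2}. The order of the error term was found by Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi \cite{CLNS}.

\begin{theorem}\label{clns}
For every $\Delta$ there is $c_\Delta$ such that $\tau(T)\leq n/2+c_\Delta\log n$ for every tree $T$ of large order $n$ and maximum degree at most $\Delta$. A large complete ternary tree has $\tau(T)>n/2+(\log n)/17$.
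\end{theorem}

Recently Csaba \cite{csaba} showed that, for trees of bounded degree, a minimum degree slightly below $n/2$ is enough when $G$ is far from two disjoint cliques and from a complete bipartite graph. These results do not say how $\tau(T)$ depends on $T$, and exact values have been found only for special families. A caterpillar is a tree whose non-leaf vertices form a path, and it is a $p$-caterpillar if each of them is adjacent to exactly $p$ leaves. Answering a question of Faudree, Gould, Jacobson and West \cite{FGJW}, Czygrinow and Yie \cite{CY} proved the following.

\begin{theorem}\label{cy}
Fix $p$, and let $T$ be a $p$-caterpillar of large order $n$. Then $\tau(T)=\lfloor n/2\rfloor$ if $n/(p+1)$ is even or $p\leq2$, and $\tau(T)=\lfloor n/2\rfloor+1$ otherwise.
\end{theorem}

We solve the problem for all large trees of bounded degree, and for somewhat larger degrees as well. The answer depends on two parameters.
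\begin{itemize}
\item $\kappa(T)$ is the least size of an independent set $S$ such that $V(T)\setminus S$ splits into two sets of equal size with no edge between them.
\item $\beta(T)$ is the least size of an independent set $S$ such that $V(T)\setminus S$ splits into two independent sets of equal size. As an exception, we put $\beta(T)=-1$ if the two color classes of $T$ differ in size by exactly one.
\end{itemize}
For the trees we consider, such sets exist and have size $O(\log n)$, by Lemma \ref{upper}. Both parameters have the parity of $n$, and $\kappa(T)\geq1$.

\begin{theorem}\label{main}
There is $n_0$ such that every tree $T$ on $n\geq n_0$ vertices with $\Delta(T)\leq10^{-4}\log n/\log\log n$ satisfies
$$\tau(T)=\frac{n+\max\{\kappa(T)-2,\ \beta(T)\}}{2}.$$
\end{theorem}

Both parameters can be computed in polynomial time by dynamic programming from the leaves, and hence so can the threshold. Estimating them gives the best constant in Theorem \ref{clns}, which turns out to be the same for all $\Delta\geq4$.

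\begin{theorem}\label{worst}
Every tree as in Theorem \ref{main} has $\tau(T)\leq\frac n2+\frac12\log_3n+O(\Delta(T)\log\log n)$. For every large $n$ there is a tree on $n$ vertices of maximum degree four with $\tau(T)\geq\frac n2+\frac12\log_3n-O(\log\log n)$.
\end{theorem}

We do not determine the constant for $\Delta=3$. The next consequence contains Theorem \ref{cy}, since the color classes of a $p$-caterpillar differ by $0$ or by $p-1$, according as $n/(p+1)$ is even or odd.

\begin{corollary}\label{cat}
Let $T$ be any caterpillar as in Theorem \ref{main}. Then $\tau(T)=\lfloor n/2\rfloor$ if its color classes differ in size by at most one, and $\tau(T)=\lfloor n/2\rfloor+1$ otherwise.
\end{corollary}

The lower bound in Theorem \ref{main} comes from two constructions.

\begin{example}\label{lower-example}
Write $\kappa=\kappa(T)$ and $\beta=\beta(T)$. If $\kappa\geq2$, join $\kappa-2$ independent vertices to all vertices of two disjoint cliques of order $(n-\kappa+2)/2$. If $\kappa=1$, take $K_{(n-1)/2}\cup K_{(n+1)/2}$. Either graph has minimum degree $(n+\kappa-2)/2-1$ and does not contain $T$.

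If $\beta\geq2$, take the complete multipartite graph with one part of size $\beta-2$ and two of size $(n-\beta+2)/2$. If $\beta=1$, take $K_{(n-1)/2,(n+1)/2}$. Either graph has minimum degree $(n+\beta)/2-1$ and does not contain $T$. If $\beta\leq0$, then $\beta\leq\kappa-2$ and the first construction is enough.
\end{example}

The restriction on $\Delta(T)$ is best possible apart from the constant.

\begin{example}
Let $T$ be the complete $6h$-ary tree of height $h$. Then $n$ is odd and $\Delta(T)=(6+o(1))\log n/\log\log n$. Deleting the root shows that $\kappa(T)=\beta(T)=1$, so the formula would give $(n+1)/2$. Let $G$ consist of disjoint cliques of orders $(n\pm1)/2$ and a Hamilton path which alternates between them. Then $\delta(G)=(n+1)/2$. In a copy of $T$, each vertex has at most two children in the opposite clique. So the clique which avoids the root would have at most $h\cdot 2n/(6h)=n/3$ vertices, and $G$ does not contain $T$.
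\end{example}

As in \cite{CLNS, CY}, the proof separates a non-extremal case from two extremal cases. In the former we use the absorbing method \cite{RRS}, with the vertex switching of \cite{BMPP, KM}, and embed most of $T$ by random walks in a regular subgraph. Such a subgraph is also the starting point in \cite{csaba}. The main new step concerns the extremal cases, where we look at the edges of $G$ which violate the extremal pattern. If they contain a large matching, then $G$ contains every tree in our range, whatever its parameters. If they do not, then they have a small vertex cover, and $G$ is at least as good a host as a graph of the kind in Example \ref{lower-example}. No earlier embedding theorem is used.

Throughout, $n$ is large, logarithms without a base are natural, and
$$\ell=\log n,\qquad \rho=\ell^{-10},\qquad\theta=\rho^4,\qquad\eps=\theta^5.$$
The tree $T$ has $n$ vertices and maximum degree $\Delta\leq10^{-4}\ell/\log\ell$, so at most $2\ell^j$ vertices lie within distance $j$ of any vertex. We fix a root of $T$ and write $T_x$ for the set consisting of $x$ and its descendants. An \emph{antichain} is a set in which no vertex is a descendant of another. For a function $w$ we put $w(A)=\sum_{v\in A}w(v)$. For $X,Y\subseteq V=V(G)$, let $||X,Y||$ be the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. We call $G$ \emph{extremal} if there are sets $X,Y$, possibly intersecting, with $|X|,|Y|\geq(1/2-\theta)n$ and $||X,Y||<\theta n^2$.

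Sections \ref{abs-sec} and \ref{non-sec} settle the non-extremal case. Section \ref{tree-sec} is about trees only, and includes the deduction of Theorem \ref{worst} and Corollary \ref{cat} from Theorem \ref{main}. Section \ref{ext-sec} treats the extremal cases.

\section{Absorbing Lemma}\label{abs-sec}
In this section and the next, $G$ is a graph on $n$ vertices with $\delta(G)\geq(n-1)/2$ which is not extremal. Thus, for all $u,w\in V$ and $F\subseteq V$ with $|F|\leq\theta n/2$,
\begin{equation}\label{connect}
||N(u)\setminus F,\ N(w)\setminus F||\geq\theta n^2.
\end{equation}

We first cut $T$ into pieces. While more than $n^{1/10}$ vertices remain, take a deepest vertex whose remaining subtree has more than $n^{1/10}$ vertices, and cut this subtree off. What is left at the end, if anything, is one more piece. Listed in reverse order, the pieces $C_1,\dots,C_m$ satisfy $|C_i|\leq n^{1/9}$ and $m\leq n^{9/10}+1$. The root is in $C_1$, and for $i>1$ the parent of the top vertex of $C_i$ is in an earlier piece. Let $\Tabs$ be the subtree formed by the first few pieces, with $\theta n/5\leq|\Tabs|\leq\theta n/4$.

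\begin{lemma}[Absorbing Lemma]\label{absorb}
There is an embedding $\phi$ of $\Tabs$ into $G$ with the following property. If $\phi$ extends to an embedding of a subtree of $T$ with at least $(1-\eps)n$ vertices, then $G$ contains $T$.
\end{lemma}
{\bf Proof.} At least half of the vertices of $\Tabs$ have degree at most two in $\Tabs$, and at most $m$ have a neighbor outside $\Tabs$. So we can greedily choose a set $X$ of at least $\theta n/\ell^7$ vertices of $\Tabs$, at pairwise distance at least seven, each of which has depth at least four, degree at most two, and all its neighbors in $\Tabs$. For $x\in X$, let $Q_x$ be the path formed by the three nearest ancestors of $x$, by $x$, and by its child if it has one. These paths are disjoint. Order $\Tabs$ so that parents precede children and the vertices of each $Q_x$ are consecutive. Place the root anywhere, and map each later vertex to a uniformly random unused neighbor of the image of its parent.

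Fix $u,w\in V$, and call $x\in X$ \emph{good} for $(u,w)$ if $\phi(x)\in N(u)$ and $\phi(N_T(x))\subseteq N(w)$. Condition on the embedding up to the start of $Q_x$. Let $F$ be the set of used vertices, and let $a$ be the image of the parent of the first vertex of $Q_x$. By (\ref{connect}) and the Cauchy--Schwarz inequality, there are at least $\theta^2n^3$ walks $v_3v_4v_5$ outside $F$ with $v_4\in N(u)$ and $v_3,v_5\in N(w)$. By (\ref{connect}) again, each extends to at least $\theta n^2$ walks $av_1v_2v_3v_4v_5$ with $v_1,v_2\notin F$. Only $O(n^4)$ of these repeat a vertex. So $x$ is good with conditional probability at least $\theta^3/2$; if $x$ is a leaf we simply ignore $v_5$. The number of good vertices therefore dominates a binomial variable of mean at least $\theta^4n/(2\ell^7)\geq2\eps n$. By the Chernoff bound, we can fix $\phi$ so that every pair has at least $\eps n$ good vertices.

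Now suppose that $\phi$ has been extended as in the statement. We add the remaining vertices one at a time. Let $y$ be a missing vertex whose parent has image $u$, and let $w$ be an unused vertex of $G$. Take a vertex $x$ which is good for $(u,w)$ and has not been moved yet. Map $y$ to $\phi(x)$ and move $x$ to $w$. Only vertices of $X$ are ever moved and $X$ is independent, so this is again an embedding. There are at most $\eps n$ steps, so a suitable $x$ always exists. $\Box$

\medskip
Fix this embedding $\phi$, and let $F_0$ be its image.

\begin{lemma}[Reservoir Set]\label{reservoir}
There is a set $R\subseteq V\setminus F_0$ such that $|R|\leq\eps n/3$, the set $U_0=V\setminus(F_0\cup R)$ has even size, and $||N(u)\cap R,N(w)\cap R||\geq2\eps^3n^2$ for all $u,w\in V$.
\end{lemma}
{\bf Proof.} Put each vertex of $V\setminus F_0$ in $R$ independently with probability $\eps/4$. By (\ref{connect}), each of the counts has mean at least $\theta\eps^2n^2/16$, and one vertex changes it by at most $2n$. By the Azuma and Chernoff inequalities, with high probability all the counts are at least $2\eps^3n^2$ and $|R|\leq\eps n/3-1$. Add a vertex if the parity requires it. $\Box$

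\section{Non-extremal case}\label{non-sec}
We embed the remaining pieces so that the unused part of $U_0$ looks like a random set with respect to a fixed regular graph.

\begin{lemma}\label{regular}
$G[U_0]$ has a $\lfloor\theta n/2\rfloor$-regular spanning subgraph $H$.
\end{lemma}
{\bf Proof.} Let $G'$ be obtained from $G[U_0]$ by deleting fewer than $\lfloor\theta n/2\rfloor$ perfect matchings. It is enough to find a perfect matching in $G'$. As $|V\setminus U_0|\leq\theta n/3$, we have $\delta(G')\geq(1/2-\theta)n$. Suppose that a maximum matching $M$ of $G'$ misses two vertices $u,w$. All their neighbors in $G'$ are matched. Let $X$ and $Y$ be the sets of partners of the neighbors of $u$ and of $w$. Then $||X,Y||\geq\theta n^2$, while $M$ and the deleted matchings account for at most $\theta n^2/2$ of these pairs. So some edge of $G'-M$ joins $X$ to $Y$. It is the middle edge of an augmenting path from $u$ to $w$, a contradiction. $\Box$

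\medskip
Put $p=\lfloor\theta n/2\rfloor/|U_0|\geq\theta/3$.

\begin{lemma}\label{one-piece}
Suppose that all pieces before $C$ have been embedded, using at most $m(\ell+1)$ vertices of $R$. Let $U$ be the unused part of $U_0$. Assume that $|U|\geq\eps n/2$ and that $|N_H(v)\cap U|=(1\pm\eta)p|U|$ for all $v\in U$, where $\eta\leq n^{-1/5}$. Then there is a random extension of the embedding to $C$ in which the top vertex of $C$ and its children go to $R$, and every other vertex of $C$ goes to $U$ and lands in any given $A\subseteq U$ with probability $(1\pm3\eta)|A|/|U|\pm n^{-1/2}$.
\end{lemma}
{\bf Proof.} Let $u$ be the image of the parent of the top vertex. Let $\pi$ be the distribution on $U$ proportional to degree in $H[U]$, so that $\pi(x)=(1\pm3\eta)/|U|$. Choose $x$ according to $\pi$, and then choose uniformly a path $uz_1z_2x$ of $G$ in which $z_1,z_2$ are unused vertices of $R$. By Lemma \ref{reservoir} there are at least $\eps^3n^2$ such paths. So the law $\nu$ of $(z_1,z_2,x)$ gives each triple probability at most $4\eps^{-4}n^{-3}$.

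We define a random homomorphism of $C$, measuring depth from its top vertex. The top vertex receives the law of $z_1$. Vertices of depth one independently receive the law of $z_2$ given $z_1$. Vertices of depth two independently receive the law of $x$ given the images $z_1,z_2$ of their ancestors. Each deeper vertex goes to a uniformly random neighbor in $H[U]$ of the image of its parent. Since $\pi$ is stationary for the random walk on $H[U]$, every vertex of depth at least two has law $\pi$.

We claim that two vertices of $C$ have the same image with probability at most $4\eps^{-4}/n$. If one of them has depth at least three, this holds because each such vertex is chosen uniformly from at least $p|U|/2$ options. Otherwise a collision is possible only if they have the same depth. Then their images are independent and identically distributed given the sequence $\omega$ of images of their $j\in\{1,2\}$ common ancestors in $C$. Writing $\nu$ also for its marginals, we have $\nu(\omega,v)\leq4\eps^{-4}n^{-j-1}$. So the collision has probability
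$$\sum_{\omega,v}\frac{\nu(\omega,v)^2}{\nu(\omega)}\leq n^j\cdot4\eps^{-4}n^{-j-1},$$
as claimed. Since $|C|\leq n^{1/9}$, the map is injective with probability at least $1-n^{-1/2}$. Conditioning on this event changes each probability by at most $n^{-1/2}$. $\Box$

\begin{lemma}\label{non-extremal}
If $\delta(G)\geq(n-1)/2$ and $G$ is not extremal, then $G$ contains $T$.
\end{lemma}
{\bf Proof.} Starting from $\phi$, we apply Lemma \ref{one-piece} to the remaining pieces in order, for as long as more than $\eps n$ vertices of $T$ are missing. By Lemma \ref{absorb}, it is enough to show that this can be done.

Let $U_i$ be the unused part of $U_0$ after $i$ steps. The numbers $k_i=|U_i|-|U_{i+1}|\leq n^{1/9}$ are not random, and $|U_i|\geq\eps n-n^{1/9}-|R|\geq\eps n/2$. Each step uses at most $\ell+1$ vertices of $R$. For $v\in U_0$, put
$$Y_v(i)=\frac{|N_H(v)\cap U_i|}{|U_i|},\qquad\eta_i=n^{-1/4}\left(\frac{|U_0|}{|U_i|}\right)^7\leq n^{-1/5}.$$
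Then $Y_v(0)=p$. We stop the process if $|Y_v(i)-p|>p\eta_i$ for some $v$.

If the step from $U_i$ to $U_{i+1}$ uses $N$ vertices of $N_H(v)$, then
$$Y_v(i+1)-Y_v(i)=\frac{k_iY_v(i)-N}{|U_{i+1}|}.$$
By Lemma \ref{one-piece}, the conditional mean of this increment has absolute value at most
$$\frac{k_i}{|U_{i+1}|}\left(3\eta_i\cdot2p+n^{-1/2}\right)\leq7p\eta_i\frac{k_i}{|U_{i+1}|}\leq p(\eta_{i+1}-\eta_i).$$
Subtracting the conditional means leaves a martingale. Its increments are bounded by $4k_i/(\eps n)$, and the squares of these bounds sum to at most $16\eps^{-2}n^{-8/9}$. By Azuma's inequality and a union bound, with high probability none of these martingales ever moves further than $p\eta_0=pn^{-1/4}$ from its starting value. In that case $|Y_v(i)-p|\leq p\eta_0+p(\eta_i-\eta_0)=p\eta_i$ for all $v$ and $i$, and the process is never stopped. $\Box$

\section{Splitting trees}\label{tree-sec}
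We first estimate $\kappa$ and $\beta$, and then show that $T$ can be split along an induced matching. In this section $w:V(T)\to\{1,-1\}$ is either the constant $1$ or a proper coloring. We write $W(x)=w(T_x)$ and $W(X)=\sum_{x\in X}W(x)$.

Call a pair $(S,g)$ \emph{admissible} if $S$ is independent, $g:V(T)\setminus S\to\{1,-1\}$, and the product $gw$ is constant on every component of $T-S$. Its \emph{imbalance} is the sum of the values of $g$. An admissible pair of imbalance zero shows that $\kappa(T)\leq|S|$ if $w$ is constant, and that $\beta(T)\leq|S|$ if $w$ is a proper coloring.

The next proof uses a classical step, going back to the work of Chung and Graham \cite{CG}, which divides an error by three at the cost of one vertex. The additional work is needed to keep $S$ independent.

\begin{lemma}\label{upper}
Both $\kappa(T)$ and $\beta(T)$ are at most $\log_3n+O(\Delta\log\ell)$.
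\end{lemma}
{\bf Proof.} Put $L=4\lceil\ell^3\rceil$. Let $r\geq0$ be the least integer such that $\{x:|W(x)|>r\}$ contains no antichain of size $L$. If $r>0$, there is an antichain $Y$ of size $L/2$ on which $|W|\geq r$ and $W$ has constant sign. If $r=0$, put $Y=\emptyset$. Let $T'$ be the smallest subtree containing the root, $Y$, and all $x$ with $|W(x)|>r$. It has at most $2L$ childless vertices, which we call its tips. The \emph{atom} of $v\in V(T')$ consists of $v$ and the sets $T_x$ for the children $x$ of $v$ outside $T'$. The atoms partition $V(T)$, and each has weight at most $1+\Delta r$ in absolute value.

List $V(T')$ in depth-first order, always visiting last a child with the most tips below it. Consider an initial segment, and let $v$ be the next vertex. Every edge of $T'$ leaving the segment starts at an ancestor $a$ of $v$. Unless $a$ is the parent of $v$, the child of $a$ towards $v$ is not the last one, and so has at most half of the tips below $a$. Hence there are at most $1+\log_2(2L)$ such ancestors. It follows that $O(\Delta\log\ell)$ edges of $T'$ leave any cyclic interval $I$ of the list.

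Given $I$, let $g=w$ on the atoms of $I$ and $g=-w$ elsewhere. Start with an interval containing exactly half of $Y$, and rotate it into its complement by advancing one end at a time, as in necklace splitting \cite{GW}. Advance the rear end if $I$ has more than half of $Y$, the front end if it has less, and otherwise any end which has not reached its destination. No end is asked to pass its destination, and $|I\cap Y|$ stays within one of $|Y|/2$. The sum of $g$ passes from its initial value to the negative of that value in steps of at most $2(1+\Delta r)$. Fix $I$ for which it is at most $1+\Delta r$ in absolute value. Let $S$ consist of those ends of the edges of $T'$ leaving $I$ which lie in one fixed color class of $T$. Then $(S,g)$ is admissible, $|S|=O(\Delta\log\ell)$, and the imbalance $e$ satisfies $|e|\leq1+\Delta r+|S|$.

If $r\geq3$, we repeat the following step while $|e|\geq3$. Call $y\in Y$ \emph{fresh} if $T_y$ misses $N[S]$. For fresh $y$ we have $g(T_y)=W(y)$ if $y\in I$, and $g(T_y)=-W(y)$ otherwise. Each vertex of $S$ spoils at most $\Delta$ members of $Y$. We will have $|S|=O(\ell)$ throughout, so fresh vertices of both signs are always available.

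By symmetry assume $e>0$. Take a fresh $y$ with $g(T_y)\geq r$, and put $q=\min\{e,r\}/2\geq3/2$. Let $z$ be a deepest vertex of $T_y$ with $g(T_z)>4q/3$. The subtrees at the children of $z$ each have $g$-sum at most $4q/3$, and their total exceeds $4q/3-1\geq2q/3$. So some of them have total in $[2q/3,4q/3]$: take a single one if possible, and otherwise accumulate positive ones. Add $z$ to $S$ and change the sign of $g$ on these subtrees. The pair remains admissible, and its new imbalance is $e'=e-2q\pm(2q/3+1)$.

If $e>r$, then $|e'|\leq\max\{e-r/3,r\}$. So $|e|\leq r$ after $O(\Delta\log\ell)$ steps. If $e\leq r$, then $|e'|-3/2\leq(e-3/2)/3$. So $|e|\leq2$ after at most $\log_3n+1$ further steps.

Whether or not $r\geq3$, we now have $|e|=O(\Delta\log\ell)$. Finish by moving $|e|$ vertices of the majority sign into $S$, chosen greedily so that $S$ stays independent. $\Box$

\medskip
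For the lower bound we use ternary trees, as in \cite{CLNS}, with a finer count.

\begin{lemma}\label{ternary}
For every large $n$ there is a tree $T$ on $n$ vertices with $\Delta(T)=4$ and $\kappa(T)\geq\log_3n-O(\log\log n)$.
\end{lemma}
{\bf Proof.} Build $T$ recursively, dividing the descendants of each vertex as equally as possible among three branches. By induction, $|T_x|=n/3^j\pm3/2$ if $x$ has depth $j$. Let $w=1$, and let $(S,g)$ be admissible with imbalance zero and $|S|=k=\kappa(T)$. Extend $g$ to $S$ by giving each vertex of $S$ the value of its parent, or the value $1$ if it is the root. Then $|g(V(T))|\leq k$, and a vertex can differ from its parent only if the parent is in $S$.

Let $k_j$ be the number of vertices of $S$ at depth $j$, and let $a_j$ be the sum of $g$ at depth $j$. Let $d_j$ be the sum of $g(x)-g(x^-)$ over the vertices $x$ at depth $j+1$, where $x^-$ is the parent of $x$. Then $|d_j|\leq6k_j$. We have $g(V(T))=a_0n+\sum_x(g(x)-g(x^-))|T_x|$, and at most $3k$ terms of this sum are nonzero. Therefore
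$$\Big|a_0+\sum_{j\geq0}d_j3^{-j-1}\Big|\leq\frac{10k}n.$$
Put $h=\lfloor\log_3(n/(10k))\rfloor$. Every vertex of depth $j<h$ has three children. So $a_{j+1}=3a_j+d_j$ for $j<h$, and $a_0,\dots,a_h$ are odd. Multiplying the last display by $3^h$ gives $|a_h|\leq1+2\sum_{j\geq h}k_j$. For $j<h$ we have $6k_j\geq3|a_j|-|a_{j+1}|>3(|a_j|-|a_{j+1}|)$. As $(|a_j|-|a_{j+1}|)/2$ is an integer, $k_j\geq1+(|a_j|-|a_{j+1}|)/2$. Summing,
$$\sum_{j<h}k_j\geq h+\frac{1-|a_h|}2\geq h-\sum_{j\geq h}k_j.$$
Thus $k\geq\lfloor\log_3(n/(10k))\rfloor$, which implies the bound. $\Box$

\medskip
Theorem \ref{worst} follows from Theorem \ref{main} and the last two lemmas.

\medskip\noindent
{\bf Proof of Corollary \ref{cat}.} By Theorem \ref{main} and parity, it is enough to show that $\kappa(T),\beta(T)\leq2$. If $w(V(T))=0$, then $\beta(T)=0$, so we may assume that $w(V(T))\geq1$. Let $v_1,\dots,v_s$ be the path of non-leaf vertices. Consider the admissible pairs in which $S=\{v_i\}$ and $g=-w$ exactly on $v_1,\dots,v_{i-1}$, their leaves, and the first $j$ leaves of $v_i$. As $(i,j)$ increases lexicographically, the imbalance goes from a nonnegative to a nonpositive value in steps of at most two. So some pair has imbalance $0$ or $\pm1$, and in the latter case we add one more vertex to $S$. $\Box$

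\medskip
We turn to induced matchings. The following lemma is the reason for the bound on $\Delta$ in Theorem \ref{main}.

\begin{lemma}\label{thin}
Let $P$ be a color class of $T$, and let $W(z)\geq n^{1/20}$. There is an antichain $X\subseteq P\cap T_z$ with $|X|\leq n^{1/50}$ and $W(X)\geq0.9W(z)$ whose vertices have distinct parents, positive values of $W$, and distance at least three from $z$.
\end{lemma}
{\bf Proof.} Put $h=20\Delta$. Let $F_0$ be the set of children or grandchildren $x$ of $z$ with $x\in P$ and $W(x)>0$. For $j=0,\dots,h-1$, do the following for each child $y$ of a vertex of $F_j$. Among the children $x$ of $y$ with $W(x)>0$, if there are any, put one with the largest $W(x)$ in $X_j$ and the others in $F_{j+1}$. Then $W(X_j)\geq W(F_{j+1})/\Delta$.

Let $X=X_0\cup\dots\cup X_{h-1}$. All the vertices examined lie within distance $2h+2$ of $z$, so there are at most $2\ell^{40\Delta+2}\leq n^{1/50}$ of them. It remains to bound $W(X)$. For $j\leq h$, the set $T_z$ is partitioned into the subtrees at $F_j\cup X_0\cup\dots\cup X_{j-1}$, some subtrees of nonpositive weight, and at most $n^{1/50}$ further vertices. Hence $W(z)\leq W(F_j)+W(X)+n^{1/50}$. If $W(X)<0.9W(z)$, then $W(F_j)\geq W(z)/20$ for all $j\leq h$. This gives $W(X)\geq hW(z)/(20\Delta)=W(z)$, a contradiction. $\Box$

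\medskip
For $D\subseteq V(T)$, let $\partial D$ be the set of edges of $T$ with exactly one end in $D$.

\begin{lemma}\label{approx}
Let $P$ be a color class of $T$, let $x\in V(T)$, and let $0\leq r\leq W(x)/2$. There is a set $D\subseteq T_x$, at distance at least three from $x$, such that $|w(D)-r|\leq n^{1/20}$ and $\partial D$ is an induced matching of at most $n^{1/20}$ edges whose ends in $D$ lie in $P$.
\end{lemma}
{\bf Proof.} We construct $D$ recursively. If $r\leq n^{1/20}$, take $D=\emptyset$. Otherwise let $z$ be a deepest vertex of $T_x$ with $W(z)\geq1.2r$, and let $X=\{x_1,x_2,\dots\}$ be given by Lemma \ref{thin}. Then $W(X)>r$, and $W(x_i)<1.2r$ for all $i$. The edges from the $x_i$ to their parents form an induced matching, because $X$ is an antichain in one color class and the parents are distinct.

Let $j$ be least with $W(x_1)+\dots+W(x_j)\geq r$, and put $r_1=r-\sum_{i<j}W(x_i)$. If $r_1\leq W(x_j)/2$, construct $D'$ for $(P,x_j,r_1)$ and put
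$$D=T_{x_1}\cup\dots\cup T_{x_{j-1}}\cup D'.$$
Otherwise construct $D'$ for the other color class, the vertex $x_j$ and the number $W(x_j)-r_1$, and put
$$D=(T_{x_1}\cup\dots\cup T_{x_j})\setminus D'.$$
In both cases $|w(D)-r|\leq n^{1/20}$, and the ends of $\partial D$ in $D$ lie in $P$. The ends of $\partial D'$ lie in $T_{x_j}$ at distance at least two from $x_j$, so $\partial D$ is an induced matching. Each call replaces $r$ by a number below $0.6r$. So there are at most $2\ell$ calls, and $|\partial D|\leq2\ell n^{1/50}\leq n^{1/20}$. $\Box$

\medskip
The next two lemmas remove the error in Lemma \ref{approx}.

\begin{lemma}\label{cut1}
For every integer $b$ with $n/3\leq b\leq n/2$ there is a set $D\subseteq V(T)$ of size $b$ such that $\partial D$ is an induced matching of at most $n^{1/10}$ edges.
\end{lemma}
{\bf Proof.} Apply Lemma \ref{approx} at the root with $w=1$ and $r=b-n^{1/20}-6$. This gives a set $D_0$ for which $k=b-|D_0|$ satisfies $6\leq k\leq2n^{1/20}+6$. Let $B$ be the set of ends of $\partial D_0$. If at least $\sqrt n$ leaves lie outside $D_0$, add $k$ of them, chosen at distance at least four from $B$ and from each other.

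Otherwise, since $\sum_{v\notin D_0}(\deg v-2)\leq|\partial D_0|$, at most $3\sqrt n$ vertices outside $D_0$ have degree different from two. Choose $k$ vertices outside $D_0$ at distance at least ten from these vertices, from $B$, and from each other. Each is in the middle of a long path of vertices of degree two outside $D_0$. Write $k$ as a sum of threes and fours. For each term, add that many consecutive vertices around a different chosen vertex.

In both cases the boundary gains at most $k$ edges and remains an induced matching. $\Box$

\begin{lemma}\label{cut2}
Let $t_1$ be the size of the larger color class of $T$, and let $b\leq t_1$ be an integer with $|b-n/2|\leq\rho^2n$. There is an independent set $I$ of size $b$ such that the edges of $T-I$ form an induced matching of at most $n^{1/10}+2\max\{0,n/2-b\}$ edges.
\end{lemma}
{\bf Proof.} Let $P$ be the larger class, and let $w$ be $1$ on $P$ and $-1$ elsewhere. Put $b'=\max\{b,n/2\}$, so that $0\leq t_1-b'\leq w(V(T))/2$. If $t_1-b'\leq n^{1/20}$, let $D=\emptyset$. Otherwise take $D$ from Lemma \ref{approx}, applied at the root with $r=t_1-b'-n^{1/20}$. Let $I$ be the symmetric difference $P\triangle D$. An edge of $\partial D$ has no end in $I$, and every other edge has exactly one. So $I$ is independent, the edge set of $T-I$ is $\partial D$, and $b'\leq|I|=t_1-w(D)\leq b'+2n^{1/20}$.

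It is now enough to prove the following. Suppose that $I$ is independent, $|I|\geq n/2-\rho^2n$, and the edges of $T-I$ form an induced matching $M$ with $|M|\leq3\rho^2n$. Then there is an independent set of size $|I|-1$ for which these edges form an induced matching of size at most $|M|+2$.

If $I$ contains a leaf at distance at least three from $V(M)$, remove it from $I$. Otherwise $I$ contains at most $12\ell^2\rho^2n$ leaves. Also $\sum_{v\in I}(\deg v-2)\leq n-2|I|\leq2\rho^2n$. Hence
$$B=V(M)\cup\{v\in I:\deg v\neq2\}$$
has at most $\ell^3\rho^2n$ vertices. At least $n/3$ vertices of $I$ have degree two, and each has a neighbor which is not a leaf. So at least $n/(3\ell)$ vertices outside $I$ are not leaves. At most $2\ell^3|B|$ vertices are within distance three of $B$. At most $|B|$ vertices $q$ have three components of $T-q$ meeting $B$, since they are branch vertices of the smallest subtree containing $B$. So there is a non-leaf $q\notin I$, at distance at least four from $B$, such that at most two components of $T-q$ meet $B$.

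Choose distinct neighbors $p_1,p_2$ of $q$ so that the components of $T-q$ containing neither of them miss $B$. Let $C$ consist of $q,p_1,p_2$ and all these components. Then $C\cap B=\emptyset$. So every edge inside $C$ has exactly one end in $I$, and every vertex of $C\cap I$ has degree two. In particular $p_1,p_2\in I$. Sending a vertex to its neighbor further from $q$ is a bijection from $(C\cap I)\setminus\{p_1,p_2\}$ to $(C\setminus I)\setminus\{q\}$. Therefore $I\triangle C$ has size $|I|-1$. It is independent, and the edges which miss it are those of $M$ and the two edges leaving $C$ at $p_1$ and $p_2$. By the choice of $q$, they form an induced matching. $\Box$

\section{Extremal case}\label{ext-sec}
Write $\kappa=\kappa(T)$, $\beta=\beta(T)$ and $d=(n+\max\{\kappa-2,\beta\})/2$. By Lemma \ref{upper}, $\kappa,\beta\leq\ell^2$, and so $\lfloor n/2\rfloor\leq d\leq n/2+\ell^2$. In view of Example \ref{lower-example}, Theorem \ref{main} will follow once we show that every graph $G$ on $n$ vertices with $\delta(G)\geq d$ contains $T$. We may assume that $G$ is edge-minimal, so that every edge has an end of degree exactly $d$. By Lemma \ref{non-extremal}, we may then assume that $G$ is extremal.

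There are two types of extremal graph. For $i\in\{1,2\}$ we put $i^*=i$ in the \emph{clique type} and $i^*=3-i$ in the \emph{bipartite type}.

\begin{lemma}\label{structure}
For one of the two types there is a partition $V=V_1\cup V_2\cup J$ such that, for $i=1,2$,
\begin{itemize}
\item[(a)] $|J|\leq\rho^2n$ and $|V_i|=n/2\pm\rho^2n$;
\item[(b)] every vertex of $V_i$ is adjacent to all but at most $2\rho n$ vertices of $V_{i^*}$, and to at most $2\rho n$ vertices of $V_{3-i^*}$;
\item[(c)] every vertex of $J$ has at least $\rho n/2$ neighbors in $V_i$.
\end{itemize}
\end{lemma}
{\bf Proof.} Let $X,Y$ show that $G$ is extremal, and let $|X\cap Y|=\alpha n$. Each vertex of $X\cap Y$ has at least $(1/2-3\theta-\alpha)n$ neighbors in $X\cup Y$. So $\alpha(1/2-3\theta-\alpha)\leq2\theta$, and hence $\alpha\leq5\theta$ or $\alpha\geq1/2-8\theta$. We choose a partition $V=A_1\cup A_2$ with $|A_1|=\lfloor n/2\rfloor$ as follows.

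If $\alpha\leq5\theta$, the type is clique. Let $A_1$ contain at least $(1/2-6\theta)n$ vertices of $X$, and $A_2$ at least as many vertices of $Y$. Then at most $13\theta n^2$ edges join $A_1$ to $A_2$.

Otherwise the type is bipartite. Let $A_1$ contain at least $(1/2-8\theta)n$ vertices of $X\cap Y$. Then $A_1$ spans at most $9\theta n^2$ edges. A vertex of $A_1$ with $k$ neighbors in $A_1$ misses at most $k+1$ vertices of $A_2$. So at most $18\theta n^2+n$ pairs between $A_1$ and $A_2$ are non-edges. A vertex of $A_2$ which has degree $d$ and misses $k$ vertices of $A_1$ has at most $k+\ell^2+1$ neighbors in $A_2$. By minimality, $A_2$ spans at most $19\theta n^2$ edges.

In both types, let $B$ be the set of vertices $v$ such that $v\in A_i$ and $v$ has at least $\rho n$ neighbors in $A_{3-i^*}$, for some $i$. Then $|B|\leq56\theta n/\rho=56\rho^3n$. Let $J$ be the set of vertices with at least $\rho n$ neighbors in each of $A_1,A_2$. Let $V_i$ be the set of vertices with fewer than $\rho n$ neighbors in $A_{3-i^*}$. These three sets partition $V$, and $J$ and $V_i\triangle A_i$ are contained in $B$. A vertex of $V_i$ misses at most $\rho n+1$ vertices of $A_{i^*}$. Properties (a)--(c) follow. $\Box$

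\medskip
Call an edge of $G$ \emph{special} if it joins $V_i$ to $V_{3-i^*}$ for some $i$. Thus special edges run between $V_1$ and $V_2$ in the clique type, and inside them in the bipartite type. Given a coloring $f$ of vertices of $T$ with colors $1$ and $2$, call an edge $xy$ of $T$ \emph{ordinary} if $f(y)=f(x)^*$. The next lemma reduces our task to embedding a small part of $T$. Its last step is the swapping argument of Sauer and Spencer \cite{SS}.

\begin{lemma}\label{extend}
Let $J\subseteq K\subseteq V$ with $|K\setminus J|\leq n^{1/5}$. Let $f:V(T)\to\{1,2\}$, let $Z\subseteq V(T)$ with $|Z|\leq\rho n/10$, and let $\phi$ be an embedding of $T[Z]$ into $G$. Suppose that, for $i=1,2$,
\begin{itemize}
\item[(i)] every edge of $T$ not contained in $Z$ is ordinary, and $\phi(z)\in V_{f(z)}\setminus K$ whenever $z\in Z$ has a neighbor outside $Z$;
\item[(ii)] $|V_i\setminus(K\cup\phi(Z))|\leq|f^{-1}(i)\setminus Z|$;
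\item[(iii)] every vertex of $K\setminus J$ has at least $n^{1/4}$ neighbors in $V_i\setminus(K\cup\phi(Z))$.
\end{itemize}
Then $G$ contains $T$.
\end{lemma}
{\bf Proof.} By (ii), each color appears on more than $n/3$ vertices outside $Z$. Also by (ii), we can color the unused vertices of $K$ so that the number of color $i$ equals the difference between the two sides of (ii). We treat these vertices one at a time, starting with those outside $J$. Given $v$ of color $i$, choose $x\in f^{-1}(i)$ at distance at least three from $Z$. Map $x$ to $v$, map its neighbors to unused neighbors of $v$ in $V_{i^*}\setminus K$, and add $N_T[x]$ to $Z$. We have $|Z|\leq\rho n/5$ throughout, so $x$ can always be found. The neighbors of $v$ can be found by (iii) for $v\notin J$, as $(\ell+1)n^{1/5}<n^{1/4}$, and by Lemma \ref{structure}(c) for $v\in J$. At the end $K\subseteq\phi(Z)$, condition (i) still holds, and (ii) holds with equality.

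Extend $\phi$ to a bijection $V(T)\to V$ which maps each $x\notin Z$ into $V_{f(x)}$. Choose the extension so that as few edges as possible are mapped to non-edges. If there is such an edge, it has an end $x\notin Z$, say of color $i$. We look for $x'\in f^{-1}(i)\setminus Z$, outside $N_T[x]$, such that $\phi(x')$ is adjacent to all of $\phi(N_T(x))$ and $\phi(x)$ is adjacent to all of $\phi(N_T(x'))$. By (i), both of these sets lie in $V_{i^*}$. So by Lemma \ref{structure}(b), each of the two adjacency conditions excludes at most $2\ell\rho n$ candidates, and $x'$ exists. After we exchange the images of $x$ and $x'$, all edges at $x$ and $x'$ are mapped to edges, and no other edge is affected. This contradicts the choice of the extension. $\Box$

\medskip
When the special edges have a small cover, we use the following lemma.

\begin{lemma}\label{cover}
Let $K_0\subseteq V_1\cup V_2$ with $|K_0|\leq n^{1/5}$. There are a set $K$ with $J\subseteq K\subseteq J\cup K_0$ and nonempty sets $V_i'\subseteq V_i\setminus K_0$ with the following properties.
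\begin{itemize}
\item[(1)] No special edge joins $K_0\setminus K$ to $V_1'\cup V_2'$.
\item[(2)] Let $S\subseteq V(T)$ be independent with $|S|\leq\ell^2$, and let $f:V(T)\setminus S\to\{1,2\}$ make all edges of $T-S$ ordinary. If $|V_i\setminus K|\leq|f^{-1}(i)|$ for $i=1,2$, and every vertex of $V_1'\cup V_2'$ has at least $|S|$ neighbors in $K$, then $G$ contains $T$.
\end{itemize}
\end{lemma}
{\bf Proof.} Start with $V_i'=V_i\setminus K_0$. While some $v\in K_0$ sends at least one but fewer than $\sqrt n$ special edges to $V_1'\cup V_2'$, delete their other ends from $V_1'\cup V_2'$. Each $v$ is treated at most once, so at the end $|V_i\setminus V_i'|\leq n^{3/4}$. Let $K$ consist of $J$ and the vertices of $K_0$ which still send a special edge to $V_1'\cup V_2'$. Then (1) holds. Using Lemma \ref{structure}(b) and (c), we see that every vertex of $K$ has at least $\sqrt n$ neighbors in each of $V_1',V_2'$.

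For (2), let $Z=N_T[S]$, so that $|Z|\leq2\ell^3$. We embed $T[Z]$ greedily in order of depth, mapping $S$ into $K$ and each $x\in Z\setminus S$ into $V'_{f(x)}$. If the root is in $S$, it goes to any vertex of $K$. Every other vertex of $S$ has its parent in $Z\setminus S$. The image of this parent has at least $|S|$ neighbors in $K$, and one of them is unused. A vertex $x\in Z\setminus S$ whose parent is in $S$ has at least $\sqrt n-|Z|$ possible images. If its parent is in $Z\setminus S$, then the edge between them is ordinary and Lemma \ref{structure}(b) provides an image. If $x$ has no parent in $Z$, any unused vertex of $V'_{f(x)}$ will do. Now define $f$ arbitrarily on $S$ and apply Lemma \ref{extend}. $\Box$

\medskip
We can now finish both extremal cases.

\begin{lemma}\label{clique-type}
If $G$ is of clique type, then $G$ contains $T$.
\end{lemma}
{\bf Proof.} Assume $|V_1|\geq|V_2|$. Suppose first that there is a matching of at least $n^{1/10}$ special edges. Take $D$ from Lemma \ref{cut1} with $b=|V_2|$, and let $f$ be $2$ on $D$ and $1$ elsewhere. Let $Z$ be the set of ends of $\partial D$. Since $\partial D$ is an induced matching, we can embed $T[Z]$ on the matching of special edges so that $\phi(z)\in V_{f(z)}$. Lemma \ref{extend} applies with $K=J$.

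Otherwise the special edges have a vertex cover $K_0\subseteq V_1\cup V_2$ of size at most $2n^{1/10}$. Apply Lemma \ref{cover}. By (1), every special edge at a vertex of $V_1'\cup V_2'$ has its other end in $K$. So any $x\in V_1'$ and $y\in V_2'$ are non-adjacent, and all their common neighbors are in $K$. They have at least $2d-(n-2)\geq\kappa$ common neighbors. Hence every vertex of $V_1'\cup V_2'$ has at least $\kappa$ neighbors in $K$. Moreover, $x$ has no neighbor in $V_2\setminus K$, so
$$|V_2\setminus K|\leq n-1-d\leq(n-\kappa)/2,$$
and the same bound holds for $V_1\setminus K$. Now (2) applies to the set $S$ and the partition in the definition of $\kappa$. $\Box$

\begin{lemma}\label{bipartite-type}
If $G$ is of bipartite type, then $G$ contains $T$.
\end{lemma}
{\bf Proof.} Assume $|V_1|\geq|V_2|$, and let $t_1\geq t_2$ be the sizes of the color classes of $T$.

\begin{claim}\label{match}
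Let $\{i,j\}=\{1,2\}$ and $|V_j|\leq t_1$. If $G[V_i]$ has a matching of at least $n^{1/10}+1+2\max\{0,|V_i|-n/2\}$ edges, then $G$ contains $T$.
\end{claim}
{\bf Proof.} Put $b=\max\{|V_j|,\min\{\lfloor n/2\rfloor,n-|V_i|\}\}$. Then $|V_j|\leq b\leq n-|V_i|$ and $b\leq t_1$. Also $n/2-b\leq\max\{1/2,|V_i|-n/2\}$. Take $I$ from Lemma \ref{cut2}, and let $f$ be $j$ on $I$ and $i$ elsewhere. The edges which are not ordinary are those of $T-I$. They form an induced matching, which we map to the given matching. Lemma \ref{extend} applies with $K=J$ and with $Z$ the set of ends of these edges. $\Box$

\medskip
As $|V_2|\leq n/2\leq t_1$, the claim can always be used with $i=1$. Put $s=|V_1|-n/2$.

\medskip\noindent
{\bf Case 1.} $s\geq n^{1/10}$.\\
The graph $G[V_1]$ has minimum degree at least $d-(n-|V_1|)\geq s/2$, so it has at least $ns/8$ edges. Its maximum degree is at most $2\rho n$. Hence it has a matching of at least $s/(32\rho)\geq4s$ edges, and Claim \ref{match} applies.

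\medskip\noindent
{\bf Case 2.} $s<n^{1/10}$ and $|V_1|>t_1$.\\
By Claim \ref{match}, we may assume that $G[V_1]$ has a vertex cover $K_0$ of size at most $8n^{1/10}$. Apply Lemma \ref{cover}. By (1), a vertex of $V_1'$ has no neighbor in $V_1\setminus K$. So $|V_1\setminus K|\leq n-d\leq\lceil n/2\rceil\leq t_1$. Also $|V_2|\leq n-|V_1|<t_2$. Thus (2) applies with $S=\emptyset$ and the proper coloring of $T$.

\medskip\noindent
{\bf Case 3.} $s<n^{1/10}$ and $|V_1|\leq t_1$.\\
Now Claim \ref{match} can be used for both values of $i$. So we may assume that all the special edges have a vertex cover $K_0\subseteq V_1\cup V_2$ of size at most $16n^{1/10}$. Apply Lemma \ref{cover}. If $\beta=-1$, then $|V_2|\leq\lfloor n/2\rfloor=t_2$, and (2) applies with $S=\emptyset$ and the proper coloring.

Suppose that $\beta\geq0$. Any $x\in V_1'$ and $y\in V_2'$ have at least $2d-n\geq\beta$ common neighbors, and by (1) all of them are in $K$. A vertex of $V_i'$ has no neighbor in $V_i\setminus K$, so
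$$|V_i\setminus K|\leq n-d\leq(n-\beta)/2.$$
Thus (2) applies to the set $S$ and the partition in the definition of $\beta$. $\Box$

\medskip
Example \ref{lower-example} and Lemmas \ref{non-extremal}, \ref{structure}, \ref{clique-type} and \ref{bipartite-type} together prove Theorem \ref{main}.

\end{document}
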